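\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,hypertexnames=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\hh}{\boldsymbol{h}}
\newcommand{\ee}{\boldsymbol{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Spans of tensor eigenvectors\\ and two conjectures of Qi}
\author{Claude}
\date{Autonomous unpublished manuscript}

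\begin{document}
\maketitle

\begin{abstract}
A real symmetric matrix has a basis of eigenvectors.
When he introduced eigenvalues of tensors in 2005, Qi conjectured that the same holds for every real symmetric tensor, and that for even order the basis can be chosen real.
In this paper, we disprove both conjectures and determine how small the span of the real eigenvectors can be.

For tensors of even order $m\geq 4$ and dimension $n$, the least possible dimension of this span is $1+\log n/\log m$, up to absolute constant factors.
The lower bound comes from a degree count on the eigenscheme.
For the upper bound, we construct a tensor with exponentially many degenerate eigenvectors, each of which allows us to add a variable without creating a real eigenvector.

We also give a corrected form of the first conjecture: the complex eigenvectors span the space whenever the algebraic multiplicity of each eigenvalue equals the corresponding multiplicity of the resultant.
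\end{abstract}

\tableofcontents

\section{Introduction}

Let $n\geq 2$, $m\geq 2$ and $d\coloneqq m-1$.
We identify a symmetric tensor of order $m$ and dimension $n$ with a form $F(x_1,\dots,x_n)$ of degree $m$, and we put
\[
G\coloneqq x_1^m+\dots+x_n^m .
\]
Following Qi \cite{Qi} and Lim \cite{Lim}, a vector $x\in\CC^n\setminus\{0\}$ is an \emph{eigenvector} of $F$ with \emph{eigenvalue} $\lambda$ if
\[
\nabla F(x)=\lambda\,\nabla G(x).
\]
A real eigenvector of a real form is called an \emph{H-eigenvector}, and its eigenvalue an \emph{H-eigenvalue}.
For even $m$, the H-eigenvectors represent the critical points of $F/G$ on real projective space.
The eigenvalues are the roots of a characteristic polynomial of degree $nd^{n-1}$, and we write $\am(\lambda)$ for the multiplicity of the root $\lambda$.

Qi proposed four extensions of the spectral theorem to real symmetric tensors \cite[Conjectures~1--4]{Qi}:
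\begin{enumerate}[label=(Q\arabic*),itemsep=0pt]
\item The eigenvectors with eigenvalue $\lambda$ span a space of dimension at most $\am(\lambda)$.
\item There are $n$ linearly independent eigenvectors.
\item If $m$ is even, there are at least $n$ H-eigenvalues, counted with multiplicity.
\item If $m$ is even, there are $n$ linearly independent H-eigenvectors.
\end{enumerate}
Do\u{g}an, Tsigaridas and Zafeirakopoulos \cite{DTZ} recently proved (Q1), together with a related conjecture of Hu and Ye \cite{HY}.
Chang, Pearson and Zhang \cite{CPZ} treated (Q3) by Lusternik--Schnirelmann theory, and obtained $n$ pairwise non-proportional H-eigenvectors.
These results do not control linear relations between eigenvectors with different eigenvalues, and to our knowledge (Q2) and (Q4) have remained open.
The \emph{number} of real eigenvectors has been studied further for the Euclidean normalization, see for instance \cite{Maccioni,Kozhasov}.

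We are thus led to ask: \emph{how small can the span of the eigenvectors of a real symmetric tensor be?}
For even $m$, we define
\[
h(m,n)\coloneqq\min_F\ \dim\operatorname{span}_{\RR}\{\text{H-eigenvectors of }F\},
\]
where $F$ runs over the real forms of degree $m$ in $n$ variables.
Conjecture (Q4) asserts that $h(m,n)=n$.
Two basic cases support it.

\begin{example}[Matrices]
For $m=2$, the H-eigenvectors are the real eigenvectors of a real symmetric matrix, so $h(2,n)=n$.
\end{example}

\begin{example}[Binary forms]
Let $n=2$ and let $m$ be even.
If $F/G$ is constant, then every nonzero vector is an eigenvector.
Otherwise, a minimum point and a maximum point of $F/G$ are linearly independent.
Hence $h(m,2)=2$.
\end{example}

\subsection{Counterexamples}

Our first result shows that these are the only cases in which (Q4) holds, and that (Q2) is false as well.

\begin{restatable}[Counterexamples]{theorem}{counter}
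\label{thm:counter}
Let $n\geq 3$.
\begin{enumerate}[itemsep=0pt]
\item There is a real symmetric tensor of order $3$ and dimension $n$ whose complex eigenvectors all lie in a hyperplane.
\item For every even $m\geq 4$, we have $h(m,n)<n$.
\end{enumerate}
\end{restatable}

Both examples are explicit ternary forms, namely
\begin{align}
F&=3(x-y)^2w+w^3+(w-x-y)^3, && w=\sqrt[3]{4}\,z, \label{eq:cubic}\\
F&=z^d(x+y)+\eps z(x-y)^d, && \eps=8^{-d}/d. \label{eq:ternary}
\end{align}
In each case the hyperplane is $x=y$.

\subsection{The least span of the real eigenvectors}

Theorem~\ref{thm:counter} leaves open the possibility that (Q4) fails only by a constant factor.
Our main result is that the true order of magnitude is logarithmic.

\begin{restatable}[Least span of H-eigenvectors]{theorem}{main}
\label{thm:main}
For every even $m\geq 4$ and every $n\geq 2$,
\[
1+\tfrac12\log_{m-1}n\ \leq\ h(m,n)\ \leq\ 12\lceil\log_{m-1}n\rceil+12 .
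\]
More precisely, the number $h=h(m,n)$ satisfies $h\,(m-1)^{h-1}\geq n$.
\end{restatable}

For instance, there is a quartic form in one million variables whose H-eigenvectors all lie in a coordinate subspace of dimension $168$.
We have not tried to optimize the constant $12$.

We briefly describe the proof.
Topology forces $F/G$ to have $n$ critical levels, suitably counted, while a degree count shows that a subspace of dimension $h$ has room for at most $hd^{h-1}$ of them.
This gives the lower bound.
For the upper bound, let $a(x)$ be a form with an eigenvalue $\lambda$.
The form $a(x)+\lambda y^m$ has new real eigenvectors with $y\neq 0$.
We show that a small perturbation removes all of them, provided that $\lambda$ comes from a suitable inflection point of $a/G$.
We then construct a form in $O(k)$ variables with $d^k-1$ such points.

\subsection{A spanning criterion via resultant multiplicity}

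For a system $\ff$ of $n$ forms of degree $d$ in $n$ variables, let $\mu(\ff)$ be the order of vanishing of Macaulay's resultant at $\ff$.
For $d=1$ this is the corank of a matrix.
In general, it is computed by the projective degrees of the rational map defined by $\ff$, see \cite[Theorem~1.4]{DTZ}.
A matrix has a basis of eigenvectors when the coranks at its eigenvalues add up to $n$, and this statement does extend to tensors.

\begin{restatable}[Spanning criterion]{theorem}{criterion}
\label{thm:criterion}
Let $F$ be a real or complex symmetric tensor.
If $\am(\lambda)=\mu(\nabla F-\lambda\nabla G)$ for every eigenvalue $\lambda$, then the eigenvectors of $F$ span $\CC^n$.
\end{restatable}

In particular, (Q2) holds for tensors with simple spectrum.
We do not know whether (Q2) also fails in some order $m\geq 4$.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} recalls the tools that we need.
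Section~\ref{sec:span} proves Theorems~\ref{thm:counter} and~\ref{thm:criterion} and the lower bound in Theorem~\ref{thm:main}.
Section~\ref{sec:absorb} explains how to add variables without adding real eigenvectors.
Section~\ref{sec:construction} constructs the form to which this is applied, and completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

The letter $G$ always denotes the sum of the $m$-th powers of the coordinates of the space at hand.
Norms are Euclidean, and odd roots of real numbers are real.
In arguments with sequences we pass to subsequences freely, we mark limits with an asterisk, and $A\lesssim B$ means $A=O(B)$.

\subsection{The characteristic polynomial}

The characteristic polynomial of $F$ is $\Res(\nabla F-\lambda\nabla G)$.
By \cite[Theorem~1]{Qi}, it has degree $nd^{n-1}$, its roots are the eigenvalues, and
\begin{equation}
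\label{eq:trace}
\sum_\lambda \am(\lambda)\,\lambda=d^{n-1}\tr F,
\end{equation}
where $\tr F$ is the sum of the coefficients of $x_1^m,\dots,x_n^m$ in $F$.
This is a polynomial identity in the coefficients, so it holds for complex $F$ too.

The order of vanishing of a polynomial along a line through a point is at least its multiplicity at that point.
Equality holds exactly when the lowest nonzero Taylor term does not vanish on the direction of the line; compare \cite[Lemma~2.1]{DTZ}.

\subsection{Degrees of linear sections}

The next lemma is a case of the refined B\'ezout theorem \cite[\S12.3]{Fulton}.
We will use it as a substitute for the multiplicity bound of \cite[Corollary~1.5]{DTZ}, which rests on the same process of successive cutting, for a pencil on which the resultant may vanish identically.

\begin{lemma}
\label{lem:bezout}
Let $Y$ be an irreducible projective variety and $L$ a linear subspace of the ambient space.
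The degrees of the irreducible components of $Y\cap L$ add up to at most $\deg Y$.
\end{lemma}
\begin{proof}
This is clear if $Y\subset L$.
Otherwise, cut $Y$ by a hyperplane containing $L$ but not $Y$.
The components of the section have smaller dimension and total degree at most $\deg Y$.
Apply induction to each of them.
\end{proof}

\subsection{Critical points of even functions}

The \emph{genus} of a closed set $Z=-Z$ in the sphere $S^{n-1}$ is the least $r$ for which there is an odd continuous map $Z\to\RR^r\setminus\{0\}$.
We use the following classical theorem, which was applied to tensors in \cite{CPZ}.

\begin{theorem}[{Lusternik--Schnirelmann, see \cite[Chapter~8]{Rabinowitz}}]
\label{thm:LS}
An even $C^1$ function on $S^{n-1}$ has critical values $c_1\leq\dots\leq c_n$ with the following property.
If $r$ of them are equal to $c$, then the set of critical points with value $c$ has genus at least $r$.
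\end{theorem}

\section{The span of the eigenvectors}
\label{sec:span}

\subsection{Two ternary forms}

\counter*
\begin{proof}
Regard a ternary form as a form in $n$ variables.
The first three coordinates of any of its eigenvectors either vanish or form an eigenvector of the ternary form.
So it suffices to treat $n=3$.
Write $S=x+y$ and $D=x-y$.

Let $F$ be the cubic \eqref{eq:cubic}.
Put $\omega=e^{2\pi i/3}$, $c=1-\omega$, $\xi=S+\omega w$ and $\xi'=S+\bar\omega w$.
Then $\xi\xi'=S^2-Sw+w^2$, and
\[
4G=3D^2S+(S+w)\xi\xi',\qquad F=3D^2w+(2w-S)\xi\xi'.
\]
It follows that $4G+\omega F=\xi(3D^2+c\,\xi\xi')$ and $4G+\bar\omega F=\xi'(3D^2+\bar c\,\xi\xi')$.
In the coordinates $(D,\xi,\xi')$, an eigenvector is therefore a singular point of a cubic
\[
3D^2(a\xi+b\xi')+\xi\xi'(ac\,\xi+b\bar c\,\xi'),\qquad (a,b)\neq(0,0).
\]
By symmetry, assume $a\neq0$, and suppose that $D\neq 0$ at this point.
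The $D$-derivative gives $a\xi+b\xi'=0$.
The cubic itself vanishes at the point, so $a(c-\bar c)\xi^2\xi'=0$.
These two equations force $\xi=b\xi'=0$.
But then the $\xi$-derivative equals $3aD^2\neq0$.
Hence every eigenvector has $D=0$.

Now let $m\geq4$ be even and let $F$ be the form \eqref{eq:ternary}.
After rescaling $\lambda$, the eigenvector equations are
\[
z^d+d\eps zD^{d-1}=\lambda x^d,\qquad
z^d-d\eps zD^{d-1}=\lambda y^d,\qquad
dz^{d-1}S+\eps D^d=\lambda z^d .
\]
Suppose that a real solution has $D\neq0$.
Then $z\neq 0$, so we may take $z=1$.
The first equation gives $\lambda\neq0$, and changing the signs of $x,y,\lambda$ we may assume $\lambda>0$.
Adding and subtracting the first two equations gives $S>0$ and $D>0$.
Since $x=(S+D)/2\leq\max(S,D)$, the binomial theorem yields
\[
2^dd\eps D^{d-1}=2^{d-1}\lambda(x^d-y^d)\geq\lambda D^{d-2}(D^2+3S^2)\geq\lambda D^{d-1}x .
\]
Thus $\lambda x\leq 4^{-d}$.
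The first equation gives $\lambda x^d\geq1$, so $x>4$.
The third equation now gives $\lambda\geq\min(4d,4^d\eps)=2^{-d}/d$.
This contradicts $\lambda x\leq4^{-d}$.
\end{proof}

\subsection{The spanning criterion}

\criterion*
\begin{proof}
Suppose that a nonzero linear form $\ell$ vanishes on all eigenvectors.
We may assume that the coefficient of $x_1$ in $\ell$ is $1$.
Put $H=\ell^2x_1^{m-2}$, so that $\tr H=1$ and $\hh\coloneqq\nabla H$ vanishes on all eigenvectors of $F$.
By \eqref{eq:trace}, passing from $F$ to $F+\eps H$ changes the sum of the eigenvalues by $d^{n-1}\eps$.
Hence, along a sequence $\eps\to0$, there are an eigenvalue $\lambda$ of $F$ and eigenvalues $\lambda+s_\eps$ of $F+\eps H$ with $s_\eps\to0$ and $|\eps|\lesssim|s_\eps|$.
Corresponding unit eigenvectors $x_\eps$ converge to an eigenvector of $F$, so $\hh(x_\eps)\to0$.

Let $\ff=\nabla F-\lambda\nabla G$, and define systems of degree $d$ by
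\[
\ee_\eps(x)\coloneqq\nabla G(x)-\frac{\eps}{s_\eps}\,(\bar x_\eps^{\mathsf T}x)^d\,\hh(x_\eps).
\]
Then $\ee_\eps\to\nabla G$, and $\ff-s_\eps\ee_\eps$ vanishes at $x_\eps$.
Divide the equation $\Res(\ff-s_\eps\ee_\eps)=0$ by $s_\eps^{\mu(\ff)}$ and pass to the limit.
We find that the lowest Taylor term of $\Res$ at $\ff$ vanishes on $\nabla G$.
Thus $\am(\lambda)>\mu(\ff)$, contrary to the hypothesis.
\end{proof}

\subsection{The lower bound}

\begin{proposition}
\label{prop:lower}
Let $m\geq4$ be even, and suppose that the H-eigenvectors of a real form $F$ span a subspace $W\subset\RR^n$ of dimension $h$.
Then $n\leq hd^{h-1}$.
\end{proposition}
\begin{proof}
Embed $Y=\PP(W\otimes\CC)\times\PP^1$ by the forms of bidegree $(d,1)$.
Its degree is $hd^{h-1}$, and the equations
\[
\lambda_0\nabla(F|_W)=\lambda_1\nabla(G|_W)
\]
define a linear section $Z$ of $Y$.
Each H-eigenvector $x$ with eigenvalue $\lambda$ gives a point $([x],[1:\lambda])$ of $Z$ with $G(x)\neq0$.
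On the open subset $G\neq0$ of $Z$ we have $\lambda_1/\lambda_0=F/G$, and the differential of $F/G$ vanishes.
So $\lambda_1/\lambda_0$ is constant on every component of $Z$ that meets this subset.

For an H-eigenvalue $\lambda$, let $e_\lambda$ be the largest dimension of such a component with value $\lambda$.
A component of this dimension has degree at least $d^{e_\lambda}\geq e_\lambda+1$.
Moreover, $e_\lambda+1$ general real linear forms have no common zero on the components with value $\lambda$.
The set of unit H-eigenvectors with eigenvalue $\lambda$ therefore has genus at most $e_\lambda+1$.
Theorem~\ref{thm:LS}, applied to $F/G$, and Lemma~\ref{lem:bezout} give
\[
n\leq\sum_\lambda(e_\lambda+1)\leq hd^{h-1}.\qedhere
\]
\end{proof}

\section{Absorbing eigenvectors}
\label{sec:absorb}

From now on, all forms and vectors are real, $m\geq4$ is even, and so $d\geq3$ is odd.

\subsection{Absorbing triples}

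A \emph{triple} $(P,p,\ell)$ consists of a form $P$ of degree $m$, a vector $p\neq0$ and a linear form $\ell\neq0$ such that $\nabla P(p)=0$ and $\ell(p)=0$.
We call it \emph{absorbing} if the following conditions hold.
\begin{enumerate}[label=(A\arabic*),itemsep=0pt]
\item The Hessian of $P$ at $p$ is nondegenerate on $\ker\ell/\RR p$.
\item There is an analytic curve $\psi(\sigma)$ with $\psi(0)=p$ and $(\ell\circ\psi)'(0)\neq0$ such that $\nabla P(\psi(\sigma))=O(\sigma^{d-1})$ and $P\circ\psi$ vanishes to order exactly $d$ at $0$.
\item If $\nabla P(x)+t\nabla\ell=0$ with $x\neq0$ and $t\in\RR$, then $x\in\RR p$, and hence $t=0$.
\end{enumerate}
The simplest example is $P=sz^d$ on $\RR^2$, with $p=(1,0)$ and $\ell=z$.
Conditions (A1) and (A2) are local.
The next lemma shows that they imply (A3) near $p$, uniformly in families.

\begin{lemma}
\label{lem:polar}
Let $(P,p,\ell)$ satisfy \textup{(A1)} and \textup{(A2)}, and let $s$ be a linear form with $s(p)=1$.
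\begin{enumerate}
\item For small $\sigma$, the restriction of $P$ to the slice $\{s=1,\ \ell=\sigma\}$ has a unique critical point $\Gamma(\sigma)$ near $p$.
The analytic function $\pi=P\circ\Gamma$ vanishes to order exactly $d$ at $0$, and $\mathrm dP_{\Gamma(\sigma)}=\pi'(\sigma)\,\ell$ on $\ker s$.
\item Let $(P_i,p_i,\ell_i)\to(P,p,\ell)$ be triples satisfying \textup{(A1)} and \textup{(A2)}.
Suppose that the nonzero solutions $x$ of $\nabla P_i(x)+t\nabla\ell_i=0$ accumulate in projective space only at $[p]$ as $i\to\infty$.
Then $(P_i,p_i,\ell_i)$ is absorbing for large $i$.
The assumption on the solutions holds automatically if $(P,p,\ell)$ is absorbing.
\end{enumerate}
\end{lemma}
\begin{proof}
The curve $\Gamma$ exists by (A1) and the implicit function theorem.
The formula for $\mathrm dP$ holds because $\mathrm dP_{\Gamma(\sigma)}$ vanishes on $\ker s\cap\ker\ell$, while $s(\Gamma')=0$ and $\ell(\Gamma')=1$.
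Rescale and reparametrize $\psi$ so that $s(\psi(\sigma))=1$ and $\ell(\psi(\sigma))=\sigma$; this preserves (A2).
By (A1), we have $\psi-\Gamma=O(\sigma^{d-1})$.
Since $\Gamma(\sigma)$ is critical on its slice, $P\circ\psi-\pi=O(\sigma^{2d-2})$.
As $2d-2>d$, the first assertion follows.

For the second, rescale $p_i$ so that $s(p_i)=1$.
The implicit function theorem applies in a neighborhood independent of $i$, and the functions $\pi_i$ converge to $\pi$ with all derivatives.
Thus $\pi_i=\sigma^du_i$, where $u_i\to u$ in $C^1$ and $u(0)\neq0$.
A solution $x$ near $p$ with $s(x)=1$ must be $\Gamma_i(\sigma)$ for a small $\sigma$, with $t=-\pi_i'(\sigma)$.
Euler's identity gives
\[
0=m\pi_i(\sigma)+t\sigma=\sigma^d\bigl(u_i(\sigma)-\sigma u_i'(\sigma)\bigr).
\]
Hence $\sigma=0$ and $x=p_i$.
Finally, $t$ is bounded on solutions with $|x|=1$, so their limits solve $\nabla P(x)+t\nabla\ell=0$.
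This proves the last sentence.
\end{proof}

\subsection{Adding variables}

Let $p$ be an H-eigenvector of a form $a$, with eigenvalue $\lambda_0$.
A quadratic form $Q$ is \emph{separating} at $p$ if $\nabla Q(p)=0$ and
\[
(\lambda_0-\lambda)\,Q(x)>0\quad\text{for every H-eigenvector $x$ of $a$ with eigenvalue }\lambda\neq\lambda_0 .
\]

\begin{proposition}
\label{prop:absorb}
Let $a$ be a form of degree $m$ on $\RR^K$, and let $\lambda_1,\dots,\lambda_M$ be distinct real numbers.
Suppose that for each $j$ the triple $(a-\lambda_jG,p_j,\ell_j)$ is absorbing and $Q_j$ is separating at $p_j$.
Then, for small $\eps>0$, every H-eigenvector $(x,y)\in\RR^K\times\RR^M$ of
\[
F=a(x)+\sum_{j=1}^M\Bigl(\lambda_jy_j^m+\eps\,\ell_j(x)\,y_j^d+\eps\,Q_j(x)\,y_j^{d-1}\Bigr)
\]
has $y=0$.
In particular, $h(m,K+M)\leq K$.
\end{proposition}
\begin{proof}
Put $t_j=\eps y_j^d$ and $\omega_j=\eps y_j^{d-1}\geq 0$, so that $\omega_j^d=\eps|t_j|^{d-1}$.
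The eigenvector equations are
\begin{gather}
\nabla a(x)-\lambda\nabla G(x)+\sum_j\bigl(t_j\nabla\ell_j+\omega_j\nabla Q_j(x)\bigr)=0,\label{eq:x}\\
y_j=0\quad\text{or}\quad m(\lambda-\lambda_j)y_j^2=d\eps\,\ell_j(x)y_j+(d-1)\eps\,Q_j(x).\label{eq:y}
\end{gather}
Suppose that they have solutions with $y\neq0$ along a sequence $\eps\to0$.

\emph{Step 1: localization.}
If $x=0$, then \eqref{eq:y} shows that exactly one $y_j$ is nonzero, which contradicts \eqref{eq:x}.
So we normalize $|x|=1$.
The numbers $\lambda=F/G$ are bounded, and we may assume $x\to x^*$ and $\lambda\to\lambda^*$.
If $\lambda_j\neq\lambda^*$, then $y_j\to0$ by \eqref{eq:y}.
If $\lambda_j=\lambda^*$, then $\omega_j=o(1+|t_j|)$, so \eqref{eq:x} shows that $t_j$ is bounded and $\omega_j\to0$.
In this case (A3) gives $x^*\in\RR p_j$ and $t_j\to0$.

In any case, $x^*$ is an eigenvector of $a$ with eigenvalue $\lambda^*$.
For $\lambda_j\neq\lambda^*$, the quadratic equation in \eqref{eq:y} has discriminant
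\[
d^2\eps^2\ell_j(x)^2-4m(d-1)\eps\,(\lambda_j-\lambda)Q_j(x),
\]
which is eventually negative because $Q_j$ is separating.
Hence $y_j=0$ for these $j$.
It follows that $\lambda^*=\lambda_j$ for one index $j$, and that $y_j$ is the only nonzero coordinate of $y$.

\emph{Step 2: estimates near $p_j$.}
Put $P=a-\lambda_jG$ and $\Delta=\lambda-\lambda_j$, and drop the index $j$.
Let $s=\mathrm dG_p/(mG(p))$, and rescale the eigenvector so that $s(x)=1$.
Then $\xi=x-p$, $\sigma=\ell(x)$, $t$, $\omega$ and $\Delta$ all tend to zero.
Pairing \eqref{eq:x} with $x$, and multiplying \eqref{eq:y} by $y^{d-1}$, we get
\begin{align}
m\Delta\,G(x)&=mP(x)+t\sigma+2\omega Q(x),\label{eq:euler-x}\\
m\Delta\,y^m&=d\,t\sigma+(d-1)\omega Q(x).\label{eq:euler-y}
\end{align}
We will show that the right-hand sides have opposite signs.

Both $\mathrm dG_p$ and $\mathrm dQ_p$ vanish on $\ker s$.
By \eqref{eq:x}, the restriction of $\mathrm dP_x+t\ell$ to $\ker s$ is therefore $O(E)$, where $E=(\omega+|\Delta|)|\xi|$.
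By (A1) and Lemma~\ref{lem:polar},
\begin{equation}
\label{eq:near-polar}
x=\Gamma(\sigma)+O(E),\qquad P(x)=\pi(\sigma)+O(E^2),\qquad t=-\pi'(\sigma)+O(E).
\end{equation}
Since $E=o(|\xi|)$, we obtain $|\xi|\lesssim|\sigma|$ and $|Q(x)|\lesssim\sigma^2$.
Also $\sigma\neq0$, since $t\neq0$.
Now \eqref{eq:euler-x} gives $|\Delta|\lesssim|\sigma|^d+(\omega+|\Delta|)\sigma^2$, and consequently
\[
|\Delta|\lesssim|\sigma|^d+\omega\sigma^2,\qquad
E\lesssim\omega|\sigma|+|\sigma|^{d+1},\qquad
|t|\lesssim|\sigma|^{d-1}+\omega|\sigma| .
\]
We claim that $\omega=o(|\sigma|^{d-2})$.
Otherwise $|\sigma|^{d-2}\lesssim\omega$ along a subsequence, so $|t|\lesssim\omega^{(d-1)/(d-2)}$ and
\[
\omega^d=\eps|t|^{d-1}\lesssim\omega^{(d-1)^2/(d-2)}.
\]
This is impossible, since $0<\omega\to0$ and $(d-1)^2>d(d-2)$.

\emph{Step 3: the signs.}
By the claim, $E=o(\sigma^{d-1})$ and $\omega Q(x)=o(|\sigma|^d)$.
Write $\pi(\sigma)\sim c\sigma^d$ with $c\neq0$.
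Then \eqref{eq:near-polar} gives $P(x)\sim c\sigma^d$ and $t\sigma\sim-dc\sigma^d$.
Equations \eqref{eq:euler-x} and \eqref{eq:euler-y} become
\[
m\Delta\,G(x)\sim c\sigma^d,\qquad m\Delta\,y^m\sim-d^2c\sigma^d .
\]
As $G(x)$ and $y^m$ are positive, this is a contradiction.
\end{proof}

\section{Tensors with logarithmic span}
\label{sec:construction}

Fix $k\geq1$ and put $N=d^k$.
We construct a form in $12k+12$ variables to which Proposition~\ref{prop:absorb} applies with $M=N-1$.
The plan is as follows.
On the curve $z^d=\sin N\theta$, a function of $\theta$ with positive derivative has an inflection of order $d$ at each zero of $\sin N\theta$.
By repeated powering, this curve is cut out by $O(k)$ equations of degree $d$.
We impose the equations by Lagrange multipliers, check that the inflections give absorbing triples, and finally add variables that provide separating forms.

\subsection{The curve}

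Let $x=(s,u)\in\RR^2$.
For $\tau\in\RR$, define
\[
A=s^du+su^d,\qquad g=s^m+u^m,\qquad \lambda(\tau)=\frac{A(1,\tau)}{g(1,\tau)},\qquad P_\tau=A-\lambda(\tau)g,
\]
and let $D_\tau=\partial_s+\tau\partial_u$.
By Euler's identity, $D_\tau P_\tau$ is divisible by $u-\tau s$.
For $\tau=0$ the quotient is the positive definite form $ds^{d-1}+u^{d-1}$, and $\partial_uP_0(1,0)=1$.
We can therefore fix an open interval $I\ni0$ such that, for all $\tau\in I$,
\begin{equation}
\label{eq:window}
D_\tau P_\tau\text{ vanishes only on the line }u=\tau s,\qquad \tfrac12<\partial_uP_\tau(1,u)<2\quad\text{for }u\in I.
\end{equation}
In particular, $\lambda'(\tau)>0$ on $I$.

Fix $\eta>0$ so small that the $N$ distinct numbers $\tau_j=\eta\tan(\pi j/N)$, $1\leq j\leq N$, lie in $I$.
Write $w_0=\eta s+\mathrm iu=re^{\mathrm i\theta}$, and put
\[
\Psi(x)=r^d\sin N\theta,\qquad q(x)=\partial_u\Psi=r^{d-1}(d\sin\theta\sin N\theta+N\cos\theta\cos N\theta).
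\]
The function $\Psi$ is odd, and $\nabla\Psi\neq0$ away from the origin.
Its zeros are the lines $u=\tau_js$, and $q(1,\tau_j)\neq0$.

On the real vector space of all $X=(x,w_1,\dots,w_k,z,v)\in\RR^2\times\CC^k\times\RR^2$, consider the following homogeneous polynomial maps of degree $d$:
\begin{align*}
\Theta_i&=w_i\bigl(|w_i|^{d-1}+|w_{i-1}|^{d-1}\bigr)-2w_{i-1}^d,\qquad 1\leq i\leq k,\\
\Phi&=z^d-r^{d-1}\im w_k,\\
\Lambda&=v|X|^{d-1}-z\tilde q,\qquad\text{where }\ \tilde q=r^{d-3}\bigl(d\im w_0\im w_k+N\re w_0\re w_k\bigr).
\end{align*}
The equations $\Theta_i=0$ say that $w_i=r\exp(\mathrm i\,d^i\theta)$ for all $i$.
When they hold, $\Phi=z^d-\Psi$ and $\tilde q=q$.
Since $\partial_v\Lambda\geq|X|^{d-1}$, the further equation $\Lambda=0$ then determines $v=V(x,z)$.
For $x\neq0$, the function $V$ is analytic, odd and homogeneous of degree one.
Its gradient is bounded, since the $w_i$ are Lipschitz functions of $x$.
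Moreover,
\begin{equation}
\label{eq:V}
V(x,0)=0,\qquad \partial_zV(x,0)\text{ is a positive multiple of }q(x).
\end{equation}

The next lemma is the limiting form of condition (A3), for the linear form $u-\tau s+\delta v$.

\begin{lemma}
\label{lem:reduced}
Let $\tau\in\{\tau_1,\dots,\tau_N\}$ and let $\delta>0$ be small enough.
Suppose that $x\neq0$ and
\begin{align}
\chi\nabla P_\tau-\alpha\nabla\Psi+t\bigl((-\tau,1)+\delta\nabla_xV\bigr)&=0,\label{eq:R1}\\
d\alpha z^{d-1}+\delta t\,\partial_zV&=0,\label{eq:R2}
\end{align}
where either $\chi=0$ and $\alpha\neq0$, or $\chi=1$ and $z^d=\Psi(x)$.
Then $\chi=1$, $u=\tau s$ and $z=t=0$.
\end{lemma}
\begin{proof}
Suppose that there are counterexamples along a sequence $\delta\to0$.
By homogeneity, we may assume $|x|=1$ and $x\to x^*$.

If $\chi=0$, we may take $\alpha=1$.
By \eqref{eq:R1}, we have $t\to t^*$ with $\nabla\Psi(x^*)=t^*(-\tau,1)$.
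Thus $q(x^*)=t^*\neq0$.
By \eqref{eq:R2}, we have $z\to0$.
So $t\,\partial_zV>0$ eventually, by \eqref{eq:V}.
Since $d-1$ is even, this contradicts \eqref{eq:R2}.

Now let $\chi=1$.
If $\Psi(x^*)\neq0$, then $\alpha=O(\delta|t|)$ by \eqref{eq:R2}.
So $t$ is bounded by \eqref{eq:R1}, and in the limit $D_\tau P_\tau(x^*)=0$.
By \eqref{eq:window}, $x^*$ lies on the line $u=\tau s$, where $\Psi$ vanishes.
This is a contradiction.

Hence $\Psi(x^*)=0$, and after rescaling we have $s=1$, $u\to\tau'\in\{\tau_1,\dots,\tau_N\}$ and $z\to0$.
Multiplying \eqref{eq:R2} by $\alpha$ and using \eqref{eq:V}, we find $t\alpha q\leq0$.
The second component of \eqref{eq:R1} reads
\[
\partial_uP_\tau=\alpha q-t(1+\delta\,\partial_uV).
\]
The left-hand side is positive, and $\alpha q$ and $-t$ do not have opposite signs.
So both are nonnegative and bounded.
With $b=\partial_uP_\tau(1,\tau')$, their limits satisfy
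\begin{equation}
\label{eq:limits}
0\leq\alpha^*q(1,\tau')\leq b,\qquad 0\leq-t^*\leq b<2 .
\end{equation}
Pairing the limit of \eqref{eq:R1} with $(1,\tau')$ gives $mP_\tau(1,\tau')+t^*(\tau'-\tau)=0$.
If $\tau'\neq\tau$, then the mean value theorem and \eqref{eq:window} give $-t^*>m/2\geq2$, contrary to \eqref{eq:limits}.

Thus $e\coloneqq u-\tau\to0$.
If $e=0$, then $z=0$, and $t=0$ by \eqref{eq:R2}; this is not a counterexample.
So $e\neq0$.
By Euler's identity,
\[
D_\tau P_\tau=d\,b\,e+O(e^2),\qquad D_\tau\Psi=(d-1)\,q(1,\tau)\,e+O(e^2).
\]
The function $\partial_zV(x,0)$ is homogeneous of degree zero, so $D_\tau\partial_zV$ vanishes at $(1,\tau,0)$.
As $V(x,0)=0$, this gives $D_\tau V=o(|z|)$.
By \eqref{eq:R2} we have $\delta t=O(z^{d-1})$.
Hence $\delta t\,D_\tau V=o(|z|^d)=o(|e|)$.
Pairing \eqref{eq:R1} with $(1,\tau)$, dividing by $e$ and passing to the limit, we obtain
\[
d\,b=(d-1)\,\alpha^*q(1,\tau).
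\]
Since $b>0$, this contradicts \eqref{eq:limits}.
\end{proof}

\subsection{The Lagrangian}

Introduce multipliers $\nu\in\CC^k$ and $\alpha,\beta\in\RR$.
For $\kappa\geq0$, define a form of degree $m$ by
\[
a_\kappa=A+\sum_{i=1}^k\re(\bar\nu_i\Theta_i)+\alpha\Phi+\beta\Lambda-\frac\kappa m\,\alpha^m-\frac{\kappa^2}{m}\Bigl(\beta^m+\sum_{i=1}^k|\nu_i|^m\Bigr).
\]
We write its domain as $U_0\oplus U_1$, where $U_0$ has coordinates $(x,w,\nu,\alpha)$ and $U_1$ has coordinates $(z,v,\beta)$.
Thus $\dim U_0=4k+3$.
We call a form of degree $m$ \emph{admissible} if it is the sum of a form on $U_0$ and a linear combination of $z^m$, $v^m$ and $\beta^m$.
For example, $a_\kappa-a_0$ is admissible.

\begin{lemma}
\label{lem:local}
Let $\delta>0$, and let $a-a_0$ and $g'-g$ be sufficiently small admissible forms.
For each $j$ there are $\lambda_j\in\RR$ and $p_j\in U_0$ with $s(p_j)=1$ such that
\[
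(a-\lambda_jg',\ p_j,\ \ell_j),\qquad \ell_j\coloneqq u-u(p_j)s+\delta v,
\]
is a triple satisfying \textup{(A1)} and \textup{(A2)}.
The pair $(\lambda_j,p_j)$ is a continuous function of the restrictions of $a$ and $g'$ to $U_0$.
For $(a,g')=(a_0,g)$, we have $\lambda_j=\lambda(\tau_j)$ and $u(p_j)=\tau_j$.
\end{lemma}
\begin{proof}
We first work on $U_0\cap\{s=1\}$.
At the point with $u=\tau_j$ and $\Theta=0$, we have $\Phi=0$.
The Jacobian $J$ of $(\Theta,\Phi)$ with respect to $(u,w)$ is invertible there, because $q(1,\tau_j)\neq0$.
So there are unique multipliers $(\nu,\alpha)$ that give a critical point of $a_0-\lambda(\tau_j)g$.
The critical value is zero, and $\alpha=\partial_uP_{\tau_j}/q\neq0$.
The Hessian has the form
$\left(\begin{smallmatrix}*&J^{\mathsf T}\\ J&0\end{smallmatrix}\right)$
and is invertible.
This point is therefore a nondegenerate critical point of $a_0/g$.
It persists as a nondegenerate critical point $p_j$ of $a/g'$, with value $\lambda_j$, at which $\alpha\neq0$ and $\tilde q\neq0$.

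Put $P=a-\lambda_jg'$.
The terms of $P$ that involve $U_1$ are $\alpha z^d$, $\beta\Lambda$ and multiples of $z^m,v^m,\beta^m$.
They vanish to order at least two along $U_0$.
Together with Euler's identity, this gives $\nabla P(p_j)=0$.
The Hessian of $P$ on $\ker s$ is the direct sum of a nondegenerate form and the Hessian of
\[
\beta\bigl(|X(p_j)|^{d-1}v-\tilde q(p_j)z\bigr).
\]
Its kernel is a line in $U_1$ on which $v$ does not vanish.
So $\ker s\cap\ker\ell_j$ is a complement to the kernel, and (A1) holds.

For (A2), keep the $U_0$-component equal to $p_j$, put $\beta=0$, and solve $\Lambda=0$ for $v=v(z)$.
Then $v'(0)\neq0$.
Along this curve, $P=\alpha z^d+O(z^m)$ and $\partial_zP=O(z^{d-1})$, while all other partial derivatives of $P$ are $O(z^d)$.
\end{proof}

\begin{lemma}
\label{lem:global}
If $\delta>0$ is small enough, and then $\kappa>0$ is small enough, the triples given by Lemma~\ref{lem:local} for $(a,g')=(a_\kappa,g)$ are absorbing.
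\end{lemma}
\begin{proof}
Fix $j$, and let $p_j^0$ be the point $p_j$ for $\kappa=0$.
Consider nonzero solutions of
\[
\nabla(a_\kappa-\lambda_jg)+t\nabla\ell_j=0
\]
along a sequence $\kappa\to0$.
By Lemma~\ref{lem:polar}, it suffices to show that a subsequence converges projectively to $[p_j^0]$.
The derivatives with respect to the multipliers give
\begin{equation}
\label{eq:multipliers}
\Theta_i=\kappa^2|\nu_i|^{d-1}\nu_i,\qquad\Phi=\kappa\alpha^d,\qquad\Lambda=\kappa^2\beta^d .
\end{equation}
In particular $X\neq0$, and we normalize $|X|=1$.

We first bound the multipliers, with constants independent of $\kappa$ and $\delta$.
The $v$-equation is $\beta\,\partial_v\Lambda+\delta t=0$, so $|\beta|\leq\delta|t|$.
Let $\rho_i=|w_i|^{d-1}+|w_{i-1}|^{d-1}$.
The real differential of $\Theta_i$ with respect to $w_i$ is symmetric with eigenvalues at least $\rho_i$.
Its differential with respect to $w_{i-1}$ is $O(\rho_i)$.
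The equations for $w_k,\dots,w_1$, and then the equation for $u$, therefore give
\[
\rho_i|\nu_i|\lesssim r|\alpha|+\delta|t|,\qquad |t|\lesssim1+r|\alpha|+\delta|t| .
\]
Fix $\delta$ so small that the last term can be moved to the left and Lemma~\ref{lem:reduced} applies.
Then
\begin{equation}
\label{eq:apriori}
|t|+|\beta|+\sum_i\rho_i|\nu_i|\lesssim1+r|\alpha| .
\end{equation}
By \eqref{eq:multipliers}, we have $|\alpha|\lesssim\kappa^{-1/d}$.
Substituting \eqref{eq:apriori} into \eqref{eq:multipliers} now gives $\rho_i^d\,|\Theta_i|\lesssim\kappa$ and $|\Lambda|\lesssim\kappa$.
Since $\rho_i=0$ implies $\Theta_i=0$, the limit $X^*$ of $X$ satisfies $\Theta=\Lambda=0$.

Suppose that $r\to0$.
Then $w^*=0$, $v^*=0$ and $|z^*|=1$.
The $z$-equation is $d\alpha z^{d-1}+\beta\,\partial_z\Lambda=0$, so $|\alpha|\lesssim1+r|\alpha|$ and $\alpha$ is bounded.
But then $\Phi\to0$ by \eqref{eq:multipliers}, which contradicts $|z^*|=1$.

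Hence $x^*\neq0$, the $\rho_i$ are bounded away from zero, and $t,\beta,\nu$ are $O(1+|\alpha|)$.
Consider the equations given by the derivatives with respect to $X$.
If $|\alpha|\to\infty$, divide them by $\alpha$, pass to the limit, and restrict to the tangent space of the manifold $\Theta=\Lambda=0$, which has coordinates $(x,z)$.
The terms containing $\nu$ and $\beta$ disappear, and we obtain \eqref{eq:R1} and \eqref{eq:R2} with $\chi=0$ and $\alpha=1$.
Lemma~\ref{lem:reduced} excludes this.

So all multipliers are bounded and $\Phi(X^*)=0$.
The same limit, without division, gives \eqref{eq:R1} and \eqref{eq:R2} with $\chi=1$.
By Lemma~\ref{lem:reduced}, $X^*$ is a multiple of $X(p_j^0)$ and $t^*=0$, whence $\beta^*=0$.
The remaining multipliers are determined by $X^*$, since $J$ is invertible.
Thus the limit is a multiple of $p_j^0$.
\end{proof}

\subsection{Separating forms}

\begin{proposition}
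\label{prop:seed}
There is a form of degree $m$ on $\RR^{12k+12}$ that satisfies the hypotheses of Proposition~\ref{prop:absorb} with $M=d^k-1$.
\end{proposition}
\begin{proof}
\emph{Step 1: replacing $g$ by a sum of powers.}
We use the indices $1\leq j\leq N-1$, for which $\tau_j\neq0$.
Fix $\delta$ and $\kappa$ as in Lemma~\ref{lem:global}, with $\kappa$ so small that the $\lambda_j$ are distinct and $u(p_j)\neq0$.
Put $a=a_\kappa$.
Complete $\xi_1=s$ and $\xi_2=u$ to linear coordinates $\xi=(\xi_1,\dots,\xi_{4k+3})$ on $U_0$, none of which vanishes at any $p_j$.
For small $\zeta>0$, let
\[
g'=g+\zeta\Bigl(\sum_{i\geq3}\xi_i^m+z^m+v^m+\beta^m\Bigr).
\]
By Lemmas~\ref{lem:local} and~\ref{lem:polar}, we get absorbing triples $(a-\lambda_jg',p_j,\ell_j)$, with slightly different data for which we keep the notation.
The $\lambda_j$ are still distinct, and $\xi_i(p_j)\neq0$.
Fix $\zeta$ and rescale the coordinates so that $g'=G$.
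Write $G=G_0+G_1$ according to the decomposition $U_0\oplus U_1$.

\emph{Step 2: variables that record the eigenvalue.}
Fix $R>\max|a/G|$.
Introduce $b,c\in\RR^{4k+3}$, and for small $\gamma>0$ put
\[
a'=a+\sum_i\Bigl(m\gamma^d\xi_i^d(b_i-c_i)-R\,b_i^m+R\,c_i^m\Bigr).
\]
This is a form in $3(4k+3)+3=12k+12$ variables, and $|a'/G|\leq R+O(\gamma^d)$.
For $\lambda\neq\pm R$, the derivatives of $a'-\lambda G$ with respect to $b$ and $c$ vanish exactly when
\begin{equation}
\label{eq:bc}
b=B(\lambda)\xi,\quad c=C(\lambda)\xi,\qquad\text{where }\ B(\lambda)=\gamma(R+\lambda)^{-1/d},\quad C(\lambda)=\gamma(R-\lambda)^{-1/d}.
\end{equation}
Substituting \eqref{eq:bc} turns $a'-\lambda G$ into
\[
a-\bigl(\lambda-\varphi(\lambda)\bigr)(G_0+G_1)-\varphi(\lambda)G_1,\qquad \varphi=d\gamma^d(B-C).
\]
For small $\gamma$, let $\lambda_j'$ be the solution of $\lambda-\varphi(\lambda)=\lambda_j$ near $\lambda_j$.
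These numbers are distinct.
At $\lambda=\lambda_j'$, the substituted form differs from $a-\lambda_j(G_0+G_1)$ by a small multiple of $G_1$.
By Lemmas~\ref{lem:local} and~\ref{lem:polar}, it forms an absorbing triple with the same $p_j$ and $\ell_j$.

Let $p_j'$ be the lift of $p_j$ given by \eqref{eq:bc} with $\lambda=\lambda_j'$.
We claim that $(a'-\lambda_j'G,p_j',\ell_j)$ is absorbing.
Condition (A3) follows by substitution, since $\ell_j$ does not involve $b$ or $c$.
Condition (A2) follows by lifting the curve.
For (A1), the Hessian with respect to $(b,c)$ is diagonal and invertible, because all $b_i$ and $c_i$ are nonzero at $p_j'$, and its Schur complement is the Hessian of the substituted form.

\emph{Step 3: the separating forms.}
The quadratic form
\[
Q_j^0=\frac{|b-B(\lambda_j')\xi|^2}{B'(\lambda_j')^2}-\frac{|c-C(\lambda_j')\xi|^2}{C'(\lambda_j')^2}
\]
has zero gradient at $p_j'$.
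Consider an H-eigenvector of $a'$ with eigenvalue $\lambda>\lambda_j'$.
If $\lambda\neq R$, then \eqref{eq:bc} holds, and
\[
\left|\frac{B(\lambda)-B(\lambda_j')}{B'(\lambda_j')}\right|<\lambda-\lambda_j'<\left|\frac{C(\lambda)-C(\lambda_j')}{C'(\lambda_j')}\right| .
\]
Indeed, $B$ is decreasing and strictly convex on $(-R,\infty)$, and $C$ is increasing and strictly convex on $(-\infty,R)$.
In the remaining range $R<\lambda\leq R+O(\gamma^d)$, the right-hand side tends to infinity as $\gamma\to0$.
So $Q_j^0<0$ at the eigenvector unless $\xi=b=c=0$.
If $\lambda=R$, then the equations for $c$ and $b$ give $\xi=b=0$, and the same conclusion holds.
The case $\lambda<\lambda_j'$ is symmetric.
Hence $(\lambda_j'-\lambda)Q_j^0\geq0$ on all H-eigenvectors with $\lambda\neq\lambda_j'$, with equality only for eigenvectors in $U_1$.

We determine these eigenvectors, using the coordinates from before the rescaling.
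The $\alpha$-equation gives $z=0$.
The equations for $v$ and $\beta$ are then
\[
d\beta v^{d-1}=m\lambda\zeta v^d,\qquad v^d-\kappa^2\beta^d=m\lambda\zeta\beta^d .
\]
So either $v=0$, or $\varrho=\beta/v$ satisfies $d\varrho^m+\kappa^2\varrho^d=1$.
By Descartes' rule of signs, this equation has two real roots.
The eigenvectors in $U_1$ thus lie on three lines in the $(v,\beta)$-plane.
A binary quadratic form can be given arbitrary signs on three lines.
So there is a form $Q_j^1(v,\beta)$ with $(\lambda_j'-\lambda)Q_j^1>0$ on those of them for which $\lambda\neq\lambda_j'$.
Its gradient vanishes at $p_j'$, where $v=\beta=0$.

There are finitely many eigenvalues, so the unit H-eigenvectors with $\lambda\neq\lambda_j'$ form a compact set.
It follows that $LQ_j^0+Q_j^1$ is separating at $p_j'$ for all large $L$.
\end{proof}

\subsection{Proof of the main theorem}

\main*
\begin{proof}
Proposition~\ref{prop:lower} gives $n\leq hd^{h-1}$.
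Since $h\leq d^{h-1}$, this implies $n\leq d^{2h-2}$, which is the lower bound.

For the upper bound, let $k=\lceil\log_dn\rceil$ and $K=12k+12$.
If $n\leq K$, there is nothing to prove.
Otherwise $1\leq n-K\leq d^k-1$.
Apply Proposition~\ref{prop:absorb} to the form of Proposition~\ref{prop:seed}, using $n-K$ of its absorbing triples.
This gives $h(m,n)\leq K$.
\end{proof}

\end{document}
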